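\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\veps}{\varepsilon}
\newcommand{\cs}{\mathbin{\#}}
\newcommand{\Step}[1]{\smallskip\noindent{\it Step #1.}}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\sign}{sign}
\numberwithin{equation}{section}

\title[Stable Classes and the Fundamental Group]{Stable Classes of Manifolds with Finite and Infinite Fundamental Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

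\begin{document}

\begin{abstract}
In every dimension $4k\geq 8$, we determine which groups occur as the fundamental group of infinitely many closed manifolds that are stably diffeomorphic and pairwise not homotopy equivalent. They are exactly the \emph{infinite} finitely presented groups. Conway, Crowley, Powell and Sixt had constructed such families for the group $\Z$.

Our manifolds become diffeomorphic after one stabilization, although their universal covers are pairwise not properly homotopy equivalent. In the other direction, we show that in every even dimension at least $6$, the stable class of a manifold with finite fundamental group contains only finitely many $h$-cobordism classes. In the orientable case it contains only finitely many diffeomorphism classes.
\end{abstract}

\maketitle

\section{Introduction}

Unless indicated otherwise, manifolds are smooth, closed and connected. Fix $q\geq 3$ and let $W_g$ be the connected sum of $g$ copies of $S^q\times S^q$. Two $2q$-manifolds $M$ and $M'$ are \emph{stably diffeomorphic} if $M\cs W_g\cong M'\cs W_g$ for some $g$. The set of diffeomorphism classes of such $M'$ is the \emph{stable class} $\calS(M)$. Its quotient by homotopy equivalence is the \emph{homotopy stable class} $\calS_h(M)$.

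Kreck \cite{Kr99} reduced the stable classification of manifolds to bordism theory. What remains is to understand $\calS(M)$, which is a geometric version of the Witt cancellation problem. The basic positive result is the following (\cite[Cor.~4]{Kr99}; see also \cite[Th.~1.1]{CS11}).

\begin{thm}[Kreck]\label{TH:Kreck}
Let $N$ be a $2q$-manifold with finite fundamental group. Then every manifold stably diffeomorphic to $N\cs W_2$ is diffeomorphic to it.
\end{thm}

Without the summand $W_2$, cancellation fails. Kreck and Schafer \cite{KS84} observed that definite intersection forms give arbitrarily large homotopy stable classes, and they found subtler examples with finite fundamental group. Conway, Crowley, Powell and Sixt constructed simply connected $4k$-manifolds with hyperbolic intersection form and arbitrarily large $\calS_h(M)$ \cite{CCPS1}. They then constructed $4k$-manifolds with $\pi_1(M)\cong\Z$ for which $\calS_h(M)$ is infinite \cite{CCPS2}.

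Less is known about upper bounds. The introduction of \cite{CCPS2} notes that the stable classes in \cite{CCPS1} are finite as far as its authors know. It also explains that Kreck's surgery obstruction is not expected to be injective, which limits its use for bounding $\calS(M)$. For the trivial group, Crowley and Sixt \cite{CS11} showed that the relevant sets of obstructions are finite, and Nagy \cite{Na24} described $\calS(M)$ algebraically in dimension $4k$ under a freeness hypothesis. In dimension $4$, finiteness of $\calS_h(M)$ for oriented $M$ with finite fundamental group is due to Hambleton and Kreck \cite{HK88}, and infinite homotopy stable classes were recently found by Hofmann and Nicholson \cite{HN26}.

\medskip

This leaves open the question of which fundamental groups allow an infinite homotopy stable class. We answer it in all dimensions $4k\geq 8$, by proving the following.
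\begin{enumerate}
\item[(1)] If $M$ has dimension $2q\geq 6$ and $\pi_1(M)$ is finite, then the members of $\calS(M)$ lie in finitely many $h$-cobordism classes. If $M$ is also orientable, then $\calS(M)$ is finite (Theorem~\ref{TH:finite}).
\item[(2)] For every infinite finitely presented group $\pi$ and every $k\geq 2$, there are infinitely many $4k$-manifolds with fundamental group $\pi$ which become diffeomorphic after adding one copy of $S^{2k}\times S^{2k}$, and whose universal covers are pairwise not properly homotopy equivalent (Theorem~\ref{TH:infinite}).
\item[(3)] Consequently, a finitely presented group is finite if and only if all $4k$-manifolds with that fundamental group have finite homotopy stable class (Corollary~\ref{CR:dichotomy}).
\end{enumerate}
We stress that (2) assumes nothing about $\pi$ beyond infiniteness. For instance, $\pi$ may be simple or acyclic, and no information about the units or the $K$-theory of $\Z[\pi]$ is used.

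To prove (1), we attach an $h$-cobordism class to every hyperbolic frame in the intersection form of $M\cs W_3$. By Witt's extension theorem, the frames are integral points on a homogeneous variety. The $h$-cobordism class does not change under two opposite parabolic subgroups, and the theory of arithmetic groups then gives finiteness. To prove (2), we glue root lattices along a Cayley graph of $\pi$. The graph can be read off from the resulting hermitian form, but it is forgotten once a hyperbolic plane is added.

\medskip

Section~\ref{section:prelim} collects the results that we quote. Section~\ref{section:frames} introduces frames and the manifolds they define. Finite groups are treated in section~\ref{section:finite}, and infinite groups in section~\ref{section:infinite}.

\section{Preliminaries}\label{section:prelim}

Here we fix notation for intersection forms, and state the facts about lattices and arithmetic groups that are needed later.

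\subsection{Intersection Forms}

Let $Y$ be a $2q$-manifold with fundamental group $\pi$ and orientation character $w$. Put $\veps=(-1)^q$ and $\Lambda=\Z[\pi]$. Give $\Lambda$ the involution $\bar h=w(h)h^{-1}$ for $h\in\pi$, and set
\[
\Lambda_\veps=\Lambda/\{a-\veps\bar a : a\in\Lambda\}.
\]
Let $I(Y)$ be the right $\Lambda$-module of regular homotopy classes of based immersions $S^q\to Y$ with \emph{trivial normal bundle}. By \cite[Th.~5.2]{Wa99}, intersections and self-intersections define maps $\lambda:I(Y)\times I(Y)\to\Lambda$ and $\mu:I(Y)\to\Lambda_\veps$ satisfying
\begin{equation}\label{EQ:wall}
\begin{gathered}
\lambda(xa,yb)=\bar a\lambda(x,y)b,\qquad \lambda(y,x)=\veps\overline{\lambda(x,y)},\qquad \mu(xa)=\bar a\mu(x)a,\\
\mu(x+y)=\mu(x)+\mu(y)+\lambda(x,y),\qquad \lambda(x,x)=\mu(x)+\veps\overline{\mu(x)}.
\end{gathered}
\end{equation}
Moreover, $x$ is represented by an embedding if and only if $\mu(x)=0$.

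The form $\lambda$ is pulled back from the equivariant intersection form on $H_q(Y;\Lambda)=H_q(\widetilde Y;\Z)$, which we also denote by $\lambda$. The coefficient of $1\in\pi$ in $\lambda(x,y)$ is the ordinary intersection number of $x$ and $y$ in the universal cover $\widetilde Y$.

\subsection{Even Lattices}\label{subsection:lattices}

For a nondegenerate even lattice $B$ over $\Z$, let $B^\vee$ be the dual lattice. The \emph{norm} of a vector $x$ is $(x,x)$, and a \emph{root} is a vector of norm $2$. The norm induces the \emph{discriminant form} $B^\vee/B\to\Q/2\Z$. Every nondegenerate finite quadratic form $D$ has a signature $\sign D\in\Z/8$. It is additive, and it agrees with the signature of any even lattice with discriminant form $D$.

\begin{thm}[Nikulin {\cite[Cor.~1.10.2, Cor.~1.13.3]{Ni80}}]\label{TH:Nikulin}
Let $D$ be a nondegenerate quadratic form on a finite cyclic group, and let $t_+,t_-\geq 0$ satisfy $t_+-t_-\equiv\sign D \pmod 8$.
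\begin{enumerate}
\item[(i)] If $t_++t_-\geq 2$, then there is an even lattice of signature $(t_+,t_-)$ with discriminant form $D$.
\item[(ii)] If $t_+,t_-\geq 1$ and $t_++t_-\geq 3$, then this lattice is unique up to isometry.
\end{enumerate}
\end{thm}

We write $\bfH$ for the even unimodular lattice of signature $(1,1)$.

The root lattice $A_{n-1}$ is positive definite of rank $n-1$. It is spanned by its roots, which form an irreducible root system, and its discriminant group is cyclic of order $n$. For a suitable generator $\omega$ and $0<j<n$, the smallest norm in the coset $j\omega$ is $j(n-j)/n$. All norms in that coset are congruent to $j^2(n-1)/n$ modulo $2$. See \cite[Ch.~4, \S6]{SPLAG}.

\subsection{Arithmetic Groups}

We shall use three theorems.

\begin{thm}\label{TH:arith}
\begin{enumerate}
\item[(i)] {\rm(Borel and Harish-Chandra \cite[Th.~6.9]{BHC62})} Let $G$ be a connected reductive $\Q$-group acting linearly on a finite-dimensional $\Q$-vector space $V$. Let $L\subseteq V$ be a lattice stable under an arithmetic subgroup $\Gamma\subseteq G(\Q)$. Then every closed $G(\C)$-orbit in $V\otimes\C$ meets $L$ in finitely many $\Gamma$-orbits.
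\item[(ii)] {\rm(Borel \cite[Th.~8.9]{Bo69})} A surjective morphism of linear algebraic $\Q$-groups maps arithmetic subgroups onto arithmetic subgroups.
\item[(iii)] {\rm(Raghunathan \cite{Ra92})} Let $G$ be an absolutely almost simple group over a number field $K$, of $K$-rank at least $2$. Let $U^+$ and $U^-$ be the unipotent radicals of two opposite minimal parabolic $K$-subgroups, and let $\Gamma\subseteq G(K)$ be arithmetic. Then $\Gamma\cap U^+$ and $\Gamma\cap U^-$ generate a subgroup of finite index in $\Gamma$.
\end{enumerate}
\end{thm}

Part (iii) is stated in \cite{Ra92} for simply connected groups. The general case follows by applying (ii) to the simply connected cover.

\section{Frames}\label{section:frames}

Let $Y$ be a $2q$-manifold with $q\geq 3$. This section describes the ways of splitting off $W_g$ from $Y$ in terms of $I(Y)$. The arguments are the usual ones of middle-dimensional surgery; compare \cite[Ch.~5--6]{Wa99} and \cite{Kr99}.

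\begin{dfn}
A \emph{$g$-frame} of $Y$ is a tuple $F=(e_1,\dots,e_g;f_1,\dots,f_g)$ in $I(Y)$ such that
\begin{equation}\label{EQ:frame}
\lambda(e_i,e_j)=\lambda(f_i,f_j)=0,\qquad \lambda(e_i,f_j)=\delta_{ij},
\end{equation}
and $\mu(e_i)=\mu(f_i)=0$, for all $i,j$. A \emph{realization} of $F$ consists of $g$ disjoint embeddings of $(S^q\times S^q)\setminus\operatorname{int}D^{2q}$ into $Y$ such that the two core spheres of the $i$-th copy represent $e_i$ and $f_i$.
\end{dfn}

Given a realization, let $Y_F$ be the manifold obtained by replacing each of the $g$ copies with a disc. Then $Y\cong Y_F\cs W_g$. Hence $Y_F$ has fundamental group $\pi$, and $H_q(Y_F;\Lambda)$ is the orthogonal complement of the images of the $e_i$ and $f_i$ in $H_q(Y;\Lambda)$.

Surgery on either core sphere of $S^q\times S^q$ gives $S^{2q}$. So $Y_F$ is the result of surgery on the spheres $e_1,\dots,e_g$, and it is also the result of surgery on the spheres $f_1,\dots,f_g$.

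Conversely, a diffeomorphism $M'\cs W_g\to Y$ gives a $g$-frame $F$ and a realization with $Y_F\cong M'$.

\begin{lem}\label{LM:realize}
Every frame has a realization.
\end{lem}

\begin{proof}
Since $\mu$ vanishes on the $e_i$ and $f_i$, they are represented by embedded spheres with trivial normal bundles. As $q\geq 3$, the Whitney trick removes all algebraically cancelling intersection points between them. By \eqref{EQ:frame}, what remains is a single transverse point of $e_i\cap f_i$ for each $i$. A regular neighborhood of $e_i\cup f_i$ is then the plumbing of two trivial disc bundles, which is $(S^q\times S^q)\setminus\operatorname{int}D^{2q}$.
\end{proof}

For two $g$-frames $F=(e_i;f_i)$ and $F'=(e'_i;f'_i)$, we write $F\to F'$ if the matrix $(\lambda(e_i,f'_j))_{i,j}$ is invertible over $\Lambda$.

\begin{lem}\label{LM:hcob}
If $F\to F'$, then $Y_F$ and $Y_{F'}$ are $h$-cobordant, for any choice of realizations.
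\end{lem}

\begin{proof}
Let $T$ be the trace of the surgeries on $e_1,\dots,e_g$, and let $T'$ be the trace of the surgeries on $f'_1,\dots,f'_g$. Then $Z=T\cup_Y T'$ is a cobordism from $Y_F$ to $Y_{F'}$.

Relative to $Y_F$, it is built from $g$ handles of index $q$, whose belt spheres are the $e_i$, followed by $g$ handles of index $q+1$, attached along the $f'_j$. Since $q\geq 3$, both ends include into $Z$ by isomorphisms on $\pi_1$. The handle chain complex of $(Z,Y_F)$ over $\Lambda$ is a single map $\Lambda^g\to\Lambda^g$. Up to the choice of bases, its matrix is $(\lambda(e_i,f'_j))$, so the complex is acyclic. By duality, $H_*(Z,Y_{F'};\Lambda)$ vanishes as well. Thus $Z$ is an $h$-cobordism.
\end{proof}

We always have $F\to F$. Therefore the $h$-cobordism class of $Y_F$ depends only on $F$. We denote it by $c(F)$.

\section{Finite Fundamental Groups}\label{section:finite}

We now show that $c$ takes only finitely many values when $\pi$ is finite. Together with Theorem~\ref{TH:Kreck}, this will bound the stable class.

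\subsection{General Setting}

Throughout this section, $M$ is a $2q$-manifold with finite fundamental group $\pi$, and $Y=M\cs W_3$. All frames are $3$-frames. Put
\[
R=\{x\in I(Y):\lambda(x,I(Y))=0\},\qquad L=I(Y)/R,\qquad V=L\otimes\Q .
\]
The kernel of $I(Y)\to H_q(\widetilde Y;\Z)$ lies in $R$, and $\widetilde Y$ is compact, so $L$ is a finitely generated abelian group. It is torsion-free because $\Lambda$ is. The form $\lambda$ descends to $L$ and makes $V$ a nondegenerate $\veps$-hermitian space over the semisimple algebra $\Q[\pi]$.

By \eqref{EQ:wall}, $\mu$ is additive on $R$, and it induces a map $\bar\mu:L\to\Lambda_\veps/\mu(R)$. Let $\calF$ be the set of tuples $(e_i;f_i)\in L^6$ that satisfy \eqref{EQ:frame} and $\bar\mu(e_i)=\bar\mu(f_i)=0$.

An element of $L$ on which $\bar\mu$ vanishes has a lift to $I(Y)$ on which $\mu$ vanishes. Thus $\calF$ is exactly the set of images of frames of $Y$. The relation $\to$ depends only on these images. By Lemma~\ref{LM:hcob}, $c$ is therefore well defined on $\calF$. It is constant on the classes of the equivalence relation $\sim$ generated by $\to$.

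Finally, let $G$ be the isometry group of $(V,\lambda)$, viewed as an algebraic group over $\Q$. Its identity component $G^\circ$ is reductive. We work with the arithmetic subgroup
\[
\Gamma=\{\alpha\in G^\circ(\Q):\alpha L=L\ \text{ and }\ (\alpha-1)L\subseteq 2L\}.
\]

\subsection{Lemmas}

The first lemma explains the congruence condition in the definition of $\Gamma$.

\begin{lem}\label{LM:action}
The group $\Gamma$ preserves $\bar\mu$. Hence it acts on $\calF$ and on $\calF/{\sim}$.
\end{lem}

\begin{proof}
Let $\alpha\in\Gamma$ and $x\in L$, and write $\alpha x=x+2y$. Let $m\in\Lambda$ represent the value of $\mu$ on a lift of $y$, and put $d=2m+\lambda(x,y)$. By \eqref{EQ:wall}, the difference $\bar\mu(\alpha x)-\bar\mu(x)$ is the class of $2d$. Also,
\[
0=\lambda(\alpha x,\alpha x)-\lambda(x,x)=2\lambda(x,y)+2\lambda(y,x)+4\lambda(y,y)=2(d+\veps\bar d).
\]
So $d=-\veps\bar d$, and $2d=d-\veps\bar d$ is zero in $\Lambda_\veps$. The last assertion follows because isometries preserve the relation $\to$.
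\end{proof}

\begin{lem}\label{LM:orbits}
The group $\Gamma$ has finitely many orbits on $\calF$.
\end{lem}

\begin{proof}
Let $\mathcal X$ be the closed subvariety of $(V\otimes\C)^6$ defined by \eqref{EQ:frame}, where the involution is extended $\C$-linearly to $\C[\pi]$. Two points of $\mathcal X$ are bases of free unimodular summands of $V\otimes\C$, and they have the same Gram matrix. By Witt's extension theorem for the semisimple ring $\C[\pi]$ (see \cite[Cor.~4.9]{Fi15}, for instance), some element of $G(\C)$ carries one to the other.

Thus $\mathcal X$ is a single $G(\C)$-orbit. It is then a finite union of $G^\circ(\C)$-orbits of equal dimension, and each of these is closed. Since $\calF\subseteq \mathcal X\cap L^6$, the lemma follows from Theorem~\ref{TH:arith}(i).
\end{proof}

\begin{lem}\label{LM:index}
For every $F\in\calF$, the subgroup $\Gamma_F=\{\alpha\in\Gamma:\alpha F\sim F\}$ has finite index in $\Gamma$.
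\end{lem}

\begin{proof}
Write $F=(e_i;f_i)$. Let $V_+$ and $V_-$ be the $\Q[\pi]$-spans of the $e_i$ and of the $f_i$, respectively, and let $V_0=(V_+\oplus V_-)^\perp$.

\Step{1} We claim that $\Gamma_F$ contains every $\alpha\in\Gamma$ which preserves $V_+$ or $V_-$.

Suppose $x=\sum_ie_ia_i$ lies in $L$, with $a_i\in\Q[\pi]$. Then $\veps a_i=\lambda(f_i,x)\in\Lambda$. So $L\cap V_+$ is the free $\Lambda$-module with basis $e_1,e_2,e_3$. If $\alpha V_+=V_+$, then the $\alpha e_i$ form another basis of this module. Hence $(\lambda(\alpha e_i,f_j))$ is invertible, that is, $\alpha F\to F$. In the same way, $\alpha V_-=V_-$ implies $F\to\alpha F$.

\Step{2} Write $\Q[\pi]=\prod_jB_j$, where the $B_j$ are the minimal nonzero two-sided ideals stable under the involution. Let $K_j$ be the field of central elements of $B_j$ fixed by the involution. Then $G$ is the product of the Weil restrictions of the isometry groups $G_j$ of the spaces $VB_j$.

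Each $G_j$ is a form over $K_j$ of an orthogonal, symplectic or general linear group. Let $G'_j$ be the derived group of $G_j^\circ$. The space $VB_j$ contains three mutually orthogonal hyperbolic planes over $B_j$. Letting a scalar $t$ act as $\operatorname{diag}(t,t^{-1})$ on each plane separately gives a $3$-dimensional split torus in $G'_j$. So $G'_j$ has $K_j$-rank at least $3$. It is absolutely almost simple, because the orthogonal groups that occur have degree at least $6$.

The connected center $C$ of $G^\circ$ acts on $V$ through central elements of $\Q[\pi]$. In particular, it preserves $V_+$. By Step~1, $\Gamma\cap C\subseteq\Gamma_F$.

\Step{3} Let $\chi_j:\mathbb G_m\to G'_j$ act by $t$, $1$ and $t^{-1}$ on $V_+B_j$, $V_0B_j$ and $V_-B_j$, respectively. The cocharacters $\chi_j^{\pm 1}$ define opposite parabolic $K_j$-subgroups $P_j^\pm$ of $G'_j$, and $P_j^\pm$ preserves $V_\pm$.

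Choose opposite minimal parabolic $K_j$-subgroups contained in $P_j^+$ and $P_j^-$, and let $U_j^\pm$ be their unipotent radicals. By Step~1, $\Gamma_F$ contains $\Gamma\cap U_j^+$ and $\Gamma\cap U_j^-$. By Theorem~\ref{TH:arith}(iii), it contains a subgroup of finite index in $\Gamma\cap G'_j$.

The multiplication map $C\times\prod_j\mathrm{R}_{K_j/\Q}G'_j\to G^\circ$ is an isogeny. We have shown that $\Gamma_F$ contains the image of an arithmetic subgroup of its source. So $\Gamma_F$ has finite index in $\Gamma$ by Theorem~\ref{TH:arith}(ii).
\end{proof}

\subsection{The Finiteness Theorem}

We can now prove result (1) of the introduction.

\begin{thm}\label{TH:finite}
Let $M$ be a manifold of dimension $2q\geq 6$ with finite fundamental group.
\begin{enumerate}
\item[(i)] The members of $\calS(M)$ lie in finitely many $h$-cobordism classes. In particular, $\calS_h(M)$ is finite.
\item[(ii)] If $M$ is orientable, then $\calS(M)$ is finite.
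\end{enumerate}
\end{thm}

\begin{proof}
(i) Let $M'$ be stably diffeomorphic to $M$. Then $M'\cs W_3$ is stably diffeomorphic to $Y=(M\cs W_1)\cs W_2$, so $M'\cs W_3\cong Y$ by Theorem~\ref{TH:Kreck}. Hence the $h$-cobordism class of $M'$ equals $c(F)$ for some $F\in\calF$.

The group $\Gamma$ acts on $\calF/{\sim}$ by Lemma~\ref{LM:action}. It has finitely many orbits by Lemma~\ref{LM:orbits}, and each orbit is finite by Lemma~\ref{LM:index}. Thus $\calF/{\sim}$ is finite, and $c$ takes finitely many values.

(ii) By (i), it is enough to show that an orientable $2q$-manifold $N$ with finite fundamental group $\pi$ is $h$-cobordant to only finitely many manifolds. This is a standard consequence of the results in \cite[\S6, \S\S10--11]{Mi66}, and we recall the argument.

The $h$-cobordisms on $N$ are classified by their torsion $\tau\in\Wh(\pi)$. Let $N_\tau$ denote the other end. The double of an $h$-cobordism on $N_\tau$ with torsion $\sigma$ is an $h$-cobordism from $N_\tau$ to itself. Its torsion is $\sigma+\bar\sigma$, because $\dim N$ is even. Therefore $N_{\tau+\sigma+\bar\sigma}\cong N_\tau$.

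For finite $\pi$ and trivial $w$, the group $\Wh(\pi)$ is finitely generated and the involution acts trivially on $\Wh(\pi)\otimes\Q$. So the elements $\sigma+\bar\sigma$ form a subgroup of finite index, and there are finitely many $N_\tau$ up to diffeomorphism.
\end{proof}

\begin{remark}
The size of $\calS_h(M)$ cannot be bounded in terms of $\pi$, the dimension and the Betti numbers of $M$. This fails already for the trivial group, by \cite[Prop.~2.2]{CCPS1}.
\end{remark}

\section{Infinite Fundamental Groups}\label{section:infinite}

In this section, $q=2k\geq 4$ and $w$ is trivial. We construct infinitely many definite hermitian forms over $\Lambda=\Z[\pi]$ which become isometric after adding one hyperbolic plane, and then realize them by manifolds. Until \ref{subsection:realization}, it is enough that $\pi$ be finitely generated.

For a lattice $B$ over $\Z$, let $B_\pi=B\otimes\Lambda$, with the hermitian form
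\[
\lambda(x\otimes a,\,y\otimes a')=(x,y)\,\bar a a'.
\]
For $h\in\pi$, the map $x\otimes a\mapsto x\otimes ha$ is an isometry of the right $\Lambda$-module $B_\pi$. We call it \emph{left multiplication} by $h$.

The \emph{underlying lattice} of a hermitian $\Lambda$-module is the same abelian group, equipped with the bilinear form given by the coefficient of $1$ in $\lambda$. The underlying lattice of $B_\pi$ is the orthogonal sum of the copies $B\otimes h$ of $B$, for $h\in\pi$.

\subsection{Twisted Gluing}

Fix generators $a_1,\dots,a_m$ of $\pi$. Let $b$ be the order of the group $bP_{4k}$ of homotopy $(4k-1)$-spheres that bound parallelizable manifolds. By Dirichlet's theorem, we may choose distinct primes $p_0,\dots,p_{m+1}$ congruent to $1$ modulo $4b$. Put
\[
n=p_0p_1\cdots p_{m+1},\qquad A=A_{n-1},\qquad D=A^\vee/A\cong\Z/n .
\]
Then $n>10$ and $n\equiv 1\pmod{4b}$, and there is an integer $s$ with $s^2\equiv-1\pmod n$. The discriminant form $D$ is the orthogonal sum of its primary parts $D_i\cong\Z/p_i$. We use square brackets for classes in $D$ and in $D\otimes\Lambda$. Let
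\[
E=\{(x,y)\in A^\vee\oplus A^\vee:[y]=s[x]\}.
\]
If $[x]=j\omega$, then the norm of $(x,y)\in E$ is congruent modulo $2$ to $j^2(1+s^2)(n-1)/n$, which is an even integer. So $E$ is an even positive definite lattice. It contains $A\perp A$ with index $n$, and is therefore unimodular. Its rank $2(n-1)$ is divisible by $8b$.

We now twist the gluing separately at each prime. For $\gamma=(\gamma_0,\dots,\gamma_{m+1})\in\pi^{m+2}$, define an automorphism $\theta_\gamma$ of the right $\Lambda$-module $D\otimes\Lambda$ by
\[
\theta_\gamma(d\otimes a)=d\otimes\gamma_ia\qquad(d\in D_i,\ a\in\Lambda).
\]
Set
\[
L_\gamma=\{(x,y)\in (A^\vee\otimes\Lambda)\oplus (A^\vee\otimes\Lambda):[y]=s\,\theta_\gamma[x]\},
\]
with the hermitian form inherited from $(A\perp A)_\pi\otimes\Q$. Its underlying lattice is positive definite. When all $\gamma_i$ equal $1$, we have $L_\gamma=E_\pi$.

\begin{prp}\label{PR:stable}
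For every $\gamma$, there is an isometry $L_\gamma\perp\bfH_\pi\cong E_\pi\perp\bfH_\pi$. In particular, $L_\gamma$ is an even unimodular hermitian form over $\Lambda$.
\end{prp}

\begin{proof}
Fix $i$, and choose $2\leq r\leq 9$ with $r\equiv\sign D_i\pmod 8$. By Theorem~\ref{TH:Nikulin}(i), there is an even lattice $B_i$ of signature $(r,0)$ with discriminant form $D_i$. Since $\sign D\equiv n-1\pmod 8$, there is also an even lattice $C_i$ of signature $(n-r,1)$ whose discriminant form is $\bigoplus_{j\neq i}D_j$. Both $B_i\perp C_i$ and $A\perp\bfH$ have signature $(n,1)$ and discriminant form $D$. By Theorem~\ref{TH:Nikulin}(ii), we may therefore write
\[
A\perp\bfH=B_i\perp C_i .
\]
Under this decomposition, the discriminant group of $B_i$ is a subgroup of $D$ of order $p_i$, so it is $D_i$. Likewise, the discriminant group of $C_i$ is $\bigoplus_{j\neq i}D_j$.

Let $\varphi_i$ be the isometry of $(A\perp\bfH)_\pi$ which is left multiplication by $\gamma_i$ on $(B_i)_\pi$ and the identity on $(C_i)_\pi$. Its rational extension preserves $(A\perp\bfH)^\vee\otimes\Lambda$. The induced map on $D\otimes\Lambda$ is left multiplication by $\gamma_i$ on $D_i\otimes\Lambda$, and the identity on the other primary parts. Consequently, $\varphi=\varphi_0\varphi_1\cdots\varphi_{m+1}$ induces $\theta_\gamma$.

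Now observe that
\[
L_\gamma\perp\bfH_\pi=\{(x,y)\in(A^\vee\otimes\Lambda)\oplus((A\perp\bfH)^\vee\otimes\Lambda):[y]=s\,\theta_\gamma[x]\}.
\]
The same description holds for $E_\pi\perp\bfH_\pi$, with the identity in place of $\theta_\gamma$. Hence $(x,y)\mapsto(x,\varphi y)$ is an isometry from $E_\pi\perp\bfH_\pi$ onto $L_\gamma\perp\bfH_\pi$.
\end{proof}

\subsection{Recovering the Twist}

We next show that $\gamma$ is visible in the underlying lattice of $L_\gamma$.

Let $\Omega=\pi\times\{-,+\}$. The sublattice $(A\perp A)_\pi$ of $L_\gamma$ is an orthogonal sum of copies of $A$ indexed by $\Omega$. Here $(h,-)$ labels the copy $A\otimes h$ in the first summand, and $(h,+)$ labels the one in the second. Accordingly, a vector $z\in L_\gamma$ has coordinates $z_v\in A^\vee$ for $v\in\Omega$, almost all of them zero.

For $0\leq i\leq m+1$, let $\iota_i^\gamma$ be the involution of $\Omega$ that exchanges $(h,-)$ and $(\gamma_ih,+)$ for all $h\in\pi$.

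\begin{lem}\label{LM:graph}
If the underlying lattices of $L_\gamma$ and $L_{\gamma'}$ are isometric, then there is a permutation $\phi$ of $\Omega$ such that $\phi\,\iota_i^\gamma=\iota_i^{\gamma'}\phi$ for all $i$.
\end{lem}

\begin{proof}
We first determine the roots of $L_\gamma$. By \ref{subsection:lattices}, a nonzero vector of $A^\vee$ has norm either equal to $(n-1)/n$ or at least $2(n-2)/n$.

Let $z\in L_\gamma$ lie outside $(A\perp A)_\pi$. Since $s\,\theta_\gamma$ is bijective, at least two coordinates of $z$ lie outside $A$. If $z$ has exactly two nonzero coordinates, both of norm $(n-1)/n$, then $(z,z)<2$. In every other case,
\[
(z,z)\geq\min\Big\{\frac{3(n-1)}{n},\ \frac{n-1}{n}+\frac{2(n-2)}{n}\Big\}=3-\frac 5n>2 .
\]
So $z$ is not a root. The roots of $L_\gamma$ are therefore the roots of the copies of $A$, and these copies are the spans of the irreducible components of the root system. It follows that an isometry $L_\gamma\to L_{\gamma'}$ of underlying lattices permutes the copies of $A$. Let $\phi$ be the resulting permutation of $\Omega$.

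Define the \emph{support} of a class $[z]\in L_\gamma/(A\perp A)_\pi$ to be the set of $v\in\Omega$ with $z_v\notin A$. The isometry preserves the orders of classes, and it transforms their supports by $\phi$.

The classes of order $p_i$ are those of the form
\[
\Big(\sum_h d_h\otimes h,\ \ \sum_h sd_h\otimes\gamma_ih\Big),
\]
where the $d_h\in D_i$ are almost all zero and not all zero. The two-element supports of such classes are exactly the sets $\{(h,-),(\gamma_ih,+)\}$, that is, the orbits of $\iota_i^\gamma$. Thus $\phi$ carries the orbits of $\iota_i^\gamma$ to those of $\iota_i^{\gamma'}$.
\end{proof}

For $t\in\pi$, let $L(t)=L_\gamma$ with $\gamma=(1,a_1,\dots,a_m,t)$.

\begin{prp}\label{PR:distinct}
For each $t\in\pi$, there are at most two elements $t'\in\pi$ for which $L(t)$ and $L(t')$ have isometric underlying lattices.
\end{prp}

\begin{proof}
Write $t=u(a_1,\dots,a_m)$ for a group word $u$. Let $\gamma$ and $\gamma'$ be the tuples defining $L(t)$ and $L(t')$. Put $\rho_i=\iota_0^\gamma\iota_i^\gamma$, and define $\rho'_i$ in the same way from $\gamma'$. Since $\gamma_0=1$, we have
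\[
\rho_i(h,-)=(\gamma_ih,-),\qquad \rho_i(h,+)=(\gamma_i^{-1}h,+),
\]
and similarly for $\rho_i'$. In particular, $\rho_{m+1}$ and $u(\rho_1,\dots,\rho_m)$ agree at the point $(1,-)$.

Suppose the underlying lattices are isometric, and take $\phi$ as in Lemma~\ref{LM:graph}. Then $\rho'_{m+1}$ and $u(\rho'_1,\dots,\rho'_m)$ agree at $\phi(1,-)$. If this point has sign $-$, we get $t'=u(a_1,\dots,a_m)=t$. If it has sign $+$, we get $t'=u(a_1^{-1},\dots,a_m^{-1})^{-1}$.
\end{proof}

\subsection{Realization by Manifolds}\label{subsection:realization}

It remains to turn the forms $L(t)$ into intersection forms.

\begin{thm}\label{TH:infinite}
Let $\pi$ be an infinite finitely presented group, and let $k\geq 2$. There are oriented $4k$-manifolds $M_1,M_2,\dots$ with fundamental group $\pi$ such that:
\begin{enumerate}
\item[(i)] The manifolds $M_i\cs(S^{2k}\times S^{2k})$ are all diffeomorphic.
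\item[(ii)] The universal covers $\widetilde M_i$ are pairwise not properly homotopy equivalent.
\end{enumerate}
In particular, $\calS_h(M_1)$ is infinite. Moreover, for $i\neq j$, no finite cover of $M_i$ is homotopy equivalent to a finite cover of $M_j$.
\end{thm}

\begin{proof}
Recall that $q=2k$.

\Step{1} We construct a manifold with equivariant intersection form $E_\pi$.

Embed a finite $2$-complex $K$ with fundamental group $\pi$ in $\R^{4k+1}$. Let $U$ be a smooth regular neighborhood of $K$, and let $N=\partial U$. By general position, the pair $(U,N)$ is $(4k-2)$-connected. Since $2<q\leq 4k-3$, we get $\pi_1(N)\cong\pi$ and $H_q(N;\Lambda)\cong H_q(K;\Lambda)=0$.

By plumbing \cite[Th.~V.2.1]{Br72}, there is a compact, parallelizable, $(q-1)$-connected $4k$-manifold $P$ with intersection form $E$, whose boundary is a homotopy sphere. The signature of $P$ is divisible by $8b$, so $\partial P$ is the standard sphere \cite[\S7]{KM63}. Let $X=P\cup D^{4k}$, and put
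\[
M=N\cs X,\qquad Y=M\cs W_1 .
\]
Then $H_q(M;\Lambda)=E_\pi$ and $H_q(Y;\Lambda)=E_\pi\perp\bfH_\pi$ as hermitian modules.

\Step{2} Let $t\in\pi$. We construct a manifold $M(t)$ with equivariant intersection form $L(t)$.

Every class in $H_q(P)$ is spherical. Since $P$ is parallelizable, the Smale--Hirsch theorem represents each such class by an immersion with trivial normal bundle. The core spheres of $W_1$ also have trivial normal bundles. So the map $I(Y)\to H_q(Y;\Lambda)$ is onto.

By Proposition~\ref{PR:stable}, there is an isometry $L(t)\perp\bfH_\pi\to H_q(Y;\Lambda)$. Lift the images of a hyperbolic basis of $\bfH$ to elements $e,f\in I(Y)$. Then $\lambda(e,e)=\lambda(f,f)=0$ and $\lambda(e,f)=1$.

Because $\veps=1$ and $w$ is trivial, the map $\Lambda_\veps\to\Lambda$ given by $a\mapsto a+\bar a$ is injective. Indeed, if $\bar a=-a$, then the coefficients of $a$ vanish on all $h$ with $h^2=1$, and so $a=a'-\bar a'$ for some $a'\in\Lambda$. Hence \eqref{EQ:wall} gives $\mu(e)=\mu(f)=0$, and $F=(e;f)$ is a $1$-frame.

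Choose a realization of $F$ using Lemma~\ref{LM:realize}, and set $M(t)=Y_F$. Then $M(t)\cs W_1\cong Y$, the fundamental group of $M(t)$ is $\pi$, and $H_q(M(t);\Lambda)\cong L(t)$.

\Step{3} The ordinary intersection form on the $q$-th homology of the universal cover of $M(t)$ is the underlying lattice of $L(t)$. Under Poincar\'e duality, it is the cup product $H^q_c\times H^q_c\to H^{2q}_c\cong\Z$ in compactly supported cohomology. So a proper homotopy equivalence preserves it up to sign. Our lattices are nonzero and positive definite, so the sign must be $+1$.

Since $\pi$ is infinite, Proposition~\ref{PR:distinct} provides $t_1,t_2,\ldots\in\pi$ for which the underlying lattices of the $L(t_i)$ are pairwise non-isometric. The manifolds $M_i=M(t_i)$ then satisfy (i) and (ii). The final assertions hold because a homotopy equivalence between closed manifolds lifts to a proper homotopy equivalence of their universal covers.
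\end{proof}

Combining the two theorems gives the characterization stated in the introduction.

\begin{cor}\label{CR:dichotomy}
Let $k\geq 2$, and let $\pi$ be a finitely presented group. The following conditions are equivalent:
\begin{enumerate}
\item[(a)] $\pi$ is finite.
\item[(b)] $\calS_h(M)$ is finite for every $4k$-manifold $M$ with fundamental group $\pi$.
\item[(c)] $\calS(M)$ is finite for every orientable $4k$-manifold $M$ with fundamental group $\pi$.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem~\ref{TH:finite}, (a) implies (b) and (c). If $\pi$ is infinite, then the manifold $M_1$ of Theorem~\ref{TH:infinite} violates both (b) and (c).
\end{proof}

\begin{remark}
Let us compare Theorem~\ref{TH:infinite} with earlier constructions. The idea of varying a form within its stable isometry class by changing a gluing map comes from Nikulin \cite{Ni80} and from the boundary automorphisms of Crowley and Sixt \cite{CS11}. It is also the mechanism behind the examples with $\pi=\Z$ in \cite{CCPS2}.

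Those examples are stably parallelizable, have hyperbolic equivariant intersection forms, and are distinguished by cup products of classes of lower degree. Ours have nonzero signature, so they do not have these additional properties. Definite forms over $\Z[\Z]$ that are not extended from $\Z$ were used in dimension $4$ by Friedl, Hambleton, Melvin and Teichner \cite{FHMT07}.

What allows us to treat an arbitrary group is the use of one prime for each generator. The root system then remembers a labelled Cayley graph, and no information about $\operatorname{Aut}(\pi)$ or $\Lambda^\times$ is required.
\end{remark}

\begin{remark}
Theorem~\ref{TH:finite} holds in every even dimension at least $6$. The proof of Theorem~\ref{TH:infinite}, on the other hand, relies on definiteness, and so is confined to dimensions divisible by $4$. We do not know whether every infinite finitely presented group admits an infinite homotopy stable class in dimension $4k+2$.
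\end{remark}

\end{document}
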